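\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\b{\textbf{b}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\F}{\mathbb{F}_2}
\numberwithin{equation}{section}

\begin{document}
\title[The Murasugi--Przytycki bound and minimal grid diagrams]{The Murasugi--Przytycki Bound for Minimal Grid Diagrams of Special Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murasugi and Przytycki conjectured that a link with a reduced alternating diagram $D$ has braid index $s(D)-\ind(D)$, where $s(D)$ counts the Seifert circles and $\ind(D)$ is the index of the Seifert graph. The lower bound is the open half, and the HOMFLY polynomial does not always provide it. We prove this lower bound for every closed braid that is read from a minimal grid diagram of a special alternating link. No condition is placed on the Seifert graph or on its lone crossings. The result follows from a bound on the rotation numbers of the Legendrian representatives with maximal Thurston--Bennequin number. Hence the conjecture holds for every special alternating link whose braid index is realized by a minimal grid diagram. The conjecture for arbitrary closed braids is not settled here.
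\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The braid index $\b(L)$ of an oriented link $L$ is the least number of strands of a braid with closure $L$. By Yamada's theorem \cite{Ya} it is at most the number $s(D)$ of Seifert circles of any diagram $D$ of $L$. Murasugi and Przytycki \cite{MP} showed how to save a Seifert circle at a \emph{lone crossing}, that is, a crossing which is the only one between its two Seifert circles. By repeating their move they obtained the bound $\b(L)\le s(D)-\ind(D)$, where $\ind(D)$ depends only on the Seifert graph. They conjectured that
\begin{equation}\label{conj}
\b(L)=s(D)-\ind(D)
\end{equation}
whenever $D$ is alternating.

The braid index has been found for several families of alternating links. Murasugi \cite{Mu} treated two bridge links and fibered alternating links. Diao, Hetyei and Liu \cite{DHL} treated diagrams without lone crossings. Diao, Ernst, Hetyei and Liu \cite{DEHL} treated a number of patterns of lone crossings, which cover all alternating Montesinos links. Stoimenow \cite{St1,St2} treated links of small braid index and knots of small genus. The principal lower bound in these works is the Morton--Franks--Williams inequality \cite{FW,Mo}, and it is not sharp for all alternating links \cite{MP}. There is also a difficulty of a different kind. The index is the size of the largest set of crossings satisfying certain constraints. So a general proof of (\ref{conj}) has to turn a braid with few strands into a large set of crossings of $D$, although the braid need not resemble $D$ at all.

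In this paper we carry out such a construction for the braids that come from minimal grid diagrams. Every grid diagram determines a closed braid, with one strand for each horizontal segment that points to the left \cite{Cr,NT}. A grid diagram is \emph{minimal} if its size is the arc index of the link. Our main result, Theorem \ref{grid_theorem}, is the following.
\begin{quote}
\emph{Let $D$ be any connected reduced special alternating diagram of a link $L$. The closed braid determined by any minimal grid diagram of $L$ has at least $s(D)-\ind(D)$ strands.}
\end{quote}
We deduce it from Theorem \ref{legendrian_theorem}, which bounds the rotation number of every Legendrian representative with maximal Thurston--Bennequin number in terms of $\ind(D)$. Unlike the results listed above, these theorems allow an arbitrary Seifert graph. They fall short of (\ref{conj}) in two respects: the diagram must be special, and the braid must come from a minimal grid diagram. For special diagrams they reduce (\ref{conj}) to a question that does not mention the index, namely whether some minimal grid diagram realizes the braid index.

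The paper is organized in the following way. Section \ref{s2} fixes the notation and states the results that we quote. In Section \ref{s3} we attach a combinatorial object, called a \emph{positive pair}, to each Legendrian representative of $L$. Section \ref{s4} is the core of the paper. There we show that the positive pairs with the fewest possible vertices have a triangular structure, and we use this structure to select a set of crossings of $D$. Section \ref{s5} contains the main theorems, their consequences, and two examples that mark the limits of the method.

\section{Preparations and prior results}\label{s2}

Throughout, $D$ is a connected reduced special alternating diagram of an oriented link $L$, and it has at least one crossing. Here \emph{special} means that the Seifert circles bound disjoint disks in the projection sphere. All crossings of $D$ then have the same sign. Passing to the mirror image if necessary, \emph{we take them to be negative}. We use the following notation.
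\begin{itemize}
\item $c$ and $s$: the numbers of crossings and of Seifert circles of $D$.
\item $S$: the Seifert surface made of the $s$ disks in the projection sphere and of $c$ half twisted bands. Thus $\chi(S)=s-c$.
\item $G$: the Seifert graph, with a vertex for each disk and an edge for each band. It is connected and bipartite. Each of its edges lies on a cycle because $D$ is reduced.
\item $Z(H)$: the cycle space of a graph $H$ over $\F$. Its elements are the sets of edges that have even degree at every vertex. We regard each edge of $H$ as a linear functional on $Z(H)$.
\item $\tb$ and $\rot$: the Thurston--Bennequin and rotation numbers of an oriented Legendrian link in the standard contact $S^3$. The self-linking number of its positive transverse push-off is $\slk=\tb-\rot$.
\item $\tw(\gamma)$: for a Legendrian knot $\gamma$ on a surface, the number $\tb(\gamma)$ minus the surface framing of $\gamma$.
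\end{itemize}
A closed braid with $n$ strands and exponent sum $e$ is a transverse link with $\slk=e-n$. Every transverse link is a push-off of a Legendrian link.

A set $F$ of edges of $G$ is \emph{independent} if every cycle $C$ of $G$ satisfies $|C\cap F|<|C|/2$. Cycles of length two are included, so an independent set consists of lone crossings. We write $\ind(D)$ for the largest size of an independent set. In \cite{MP} this number is called the cycle index, and the index is defined by a recursion. Traczyk \cite{Tr} proved that the two agree for bipartite graphs.

\begin{theorem}\cite{MP,Tr}\label{MP_theorem}
$\b(L)\le s-\ind(D)$.
\end{theorem}

A gap in the original argument was found by Stoimenow \cite{St3} and was closed by Traczyk. Our two main theorems do not depend on Theorem \ref{MP_theorem}; only their corollaries do.

Next, let $\tau$ be the concordance invariant of Ozsv\'ath and Szab\'o. It is additive under connected sum, it changes sign under mirroring, and it does not depend on the orientation of the knot.

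\begin{theorem}\label{tau_theorem}
{\rm (a) \cite{OS}} If a knot $K$ bounds a smooth disk in $B^4\#k\,\overline{\mathbb{CP}}{}^2$ whose class is $(z_1,\dots,z_k)$ in the standard basis, then $2\tau(K)\le\sum_i(z_i^2-|z_i|)$.

{\rm (b) \cite{Pl}} Every Legendrian knot $K$ satisfies $\tb(K)\le 2\tau(K)-1$.

{\rm (c) \cite{Be}} A Legendrian link with a Seifert surface $\Sigma$ satisfies $\tb+|\rot|\le-\chi(\Sigma)$.
\end{theorem}

We need the following facts about convex surfaces. Part (b) is the Legendrian realization principle.

\begin{theorem}\cite{Gi,Ho,Ka}\label{convex_theorem}
Let $\Sigma$ be a Seifert surface of a Legendrian link $\Lambda$, and suppose that $\tw<0$ for every component of $\Lambda$. After an isotopy fixing $\Lambda$, the surface $\Sigma$ is convex. Its dividing set $\Gamma$ is a properly embedded $1$-manifold which separates $\Sigma$ into $\Sigma_+$ and $\Sigma_-$, and the following hold.

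{\rm (a)} Each component $\gamma$ of $\Lambda$ has $\tw(\gamma)=-\frac12|\gamma\cap\Gamma|$. Moreover $\tb(\Lambda)=-\frac12|\Lambda\cap\Gamma|$ and $\rot(\Lambda)=\chi(\Sigma_+)-\chi(\Sigma_-)$.

{\rm (b)} Let $\gamma$ be a simple closed curve in the interior of $\Sigma$, transverse to $\Gamma$, such that the boundary of each component of $\Sigma\setminus(\Gamma\cup\gamma)$ meets $\Gamma$. (This is automatic if $\gamma$ meets $\Gamma$.) Then an isotopy of $\Sigma$ makes $\gamma$ Legendrian with $\tw(\gamma)=-\frac12|\gamma\cap\Gamma|$.
\end{theorem}

A grid diagram $\mathbb G$ of size $m$ determines a Legendrian link $\Lambda(\mathbb G)$ and a closed braid $\beta(\mathbb G)$, and these have the same self-linking number \cite{KN,NT}. The reflection $\overline{\mathbb G}$ of $\mathbb G$ in a horizontal line represents the mirror image, and $\beta(\overline{\mathbb G})$ is the mirror image of $\beta(\mathbb G)$ \cite{NT}. If $\beta(\mathbb G)$ has $n$ strands, then
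\begin{equation}\label{grid_eq}
\tb(\Lambda(\mathbb G))+\tb(\Lambda(\overline{\mathbb G}))=-m,\qquad
\slk(\Lambda(\mathbb G))+\slk(\Lambda(\overline{\mathbb G}))=-2n.
\end{equation}
For the first identity see \cite{Ng2}. The second one follows from $\slk=e-n$. The arc index of $L$ is $c+2$ \cite{BP,MB}, and the maximal Thurston--Bennequin number of $L$ is $s-2c-2$ \cite{Ng1}.

\begin{theorem}\label{Jones_theorem}
For any link, a closed braid with the fewest strands has maximal self-linking number {\rm \cite{DP,LM}}, and a minimal grid diagram has maximal Thurston--Bennequin number {\rm \cite{DP}}.
\end{theorem}

The mirror image of $L$ has maximal self-linking number $c-s$, by Theorem \ref{tau_theorem}(c) and Yamada's construction. Applying Theorem \ref{Jones_theorem} to a minimal braid of $L$ and to its mirror image, we find that
\begin{equation}\label{maxsl}
\text{the maximal self-linking number of $L$ is } s-c-2\b(L).
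\end{equation}

\section{Dividing arcs and positive pairs}\label{s3}

For an oriented simple closed curve $\gamma$ on $S$ and an edge $e$ of $G$, let $z_e(\gamma)$ be the algebraic number of times that $\gamma$ runs through the band $e$.

\begin{lemma}\label{twist_lemma}
If $\gamma$ becomes Legendrian after some isotopy of $S$, then
\[
\tw(\gamma)\le -1-\frac12\sum_e|z_e(\gamma)|.
\]
\end{lemma}

\begin{proof}
Write $z_e=z_e(\gamma)$, and let $\bar\gamma\subset\bar S$ be the reflection of $\gamma\subset S$ in the projection sphere. The reflection fixes the disks and reverses the half twist of each band. So one full twist in each band carries $(\bar S,\bar\gamma)$ to $(S,\gamma)$. These twists are right handed, since the crossings are negative and the two sides of a band are oriented oppositely. They raise the surface framing by $\sum z_e^2$. The framings of $\gamma$ and $\bar\gamma$ are opposite, hence the framing of $\gamma$ is $\frac12\sum z_e^2$.

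The twists are effected by $(-1)$-surgery on an unlink with one component around each band. The trace of this surgery is $(S^3\times I)\#c\,\overline{\mathbb{CP}}{}^2$. It contains an annulus from $\bar\gamma$ to $\gamma$ whose class has coordinates $\pm z_e$. Remove a neighborhood of an arc that joins the two ends of the annulus. We obtain a disk in $B^4\#c\,\overline{\mathbb{CP}}{}^2$ bounded by the connected sum of $\gamma$ and its reverse. By Theorem \ref{tau_theorem}(a), $4\tau(\gamma)\le\sum(z_e^2-|z_e|)$. Theorem \ref{tau_theorem}(b) now gives
\[
\tw(\gamma)=\tb(\gamma)-\frac12\sum z_e^2\le-1-\frac12\sum|z_e|.\qedhere
\]
\end{proof}

In what follows, a \emph{family} of linear functionals is finite and may contain repetitions. For a family $N$ and a vector $z$, we write $N(z)$ for the subfamily of those members that take the value $1$ at $z$.

\begin{definition}{\em
A \emph{positive pair} $(H,N)$ consists of a connected graph $H$ and a family $N$ of nonzero linear functionals on $Z(H)$ such that
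\begin{equation}\label{positive}
|z|\ge|N(z)|+2\qquad\text{for every nonzero }z\in Z(H).
\end{equation}
The pair is \emph{extremal} if $|V(H)|=|N|+2$.}
\end{definition}

By (\ref{positive}), the graph $H$ has no loops, and every member of $N$ vanishes on every cycle of length two.

\begin{proposition}\label{pair_prop}
Let $\Lambda$ be a Legendrian representative of $L$. There are a connected bipartite graph $H$, with vertex classes $V_+$ and $V_-$, and an identification $Z(H)=Z(G)$, such that $(H,E(G))$ is a positive pair and
\begin{equation}\label{invariants}
\tb(\Lambda)=s-c-|V(H)|,\qquad \tb(\Lambda)\mp\rot(\Lambda)=s-c-2|V_\pm|.
\end{equation}
The pair is extremal if and only if $\Lambda$ has maximal Thurston--Bennequin number.
\end{proposition}

\begin{proof}
Move $S$ by an isotopy so that $\partial S=\Lambda$. By Lemma \ref{twist_lemma}, each component of $\Lambda$ has $\tw<0$. So we can make $S$ convex, and then its dividing set $\Gamma$ meets every component of $\partial S$.

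We claim that each region $Q$ of $S$ cut along $\Gamma$ is a disk. Every boundary circle of $Q$ contains part of $\Gamma$. If $Q$ has at least two boundary circles, let $\gamma\subset Q$ be parallel to one of them. If $Q$ has one boundary circle and positive genus, let $\gamma\subset Q$ be nonseparating. In both cases Theorem \ref{convex_theorem}(b) makes $\gamma$ Legendrian with $\tw(\gamma)=0$, contrary to Lemma \ref{twist_lemma}. This proves the claim. It also follows that $\Gamma$ consists of arcs, since the two disks next to a closed component would form a sphere.

Let $H$ have a vertex for each region and an edge for each arc of $\Gamma$, and let $V_\pm$ be the regions in $S_\pm$. Both $H$ and $G$ embed in $S$ as deformation retracts. Hence $Z(H)=H_1(S;\F)=Z(G)$ and $|V(H)|-|E(H)|=s-c$. Theorem \ref{convex_theorem}(a) gives $\tb(\Lambda)=-|E(H)|$ and $\rot(\Lambda)=|V_+|-|V_-|$, which yields (\ref{invariants}). In particular $\tb(\Lambda)=s-2c-2$ exactly when $|V(H)|=c+2$.

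Each edge of $G$ is a nonzero functional because it lies on a cycle. A cycle of $H$ of length $\ell$ is a simple closed curve $\gamma$ on $S$ that meets $\Gamma$ in $\ell$ points. By Theorem \ref{convex_theorem}(b) and Lemma \ref{twist_lemma} we have $\ell\ge2+\sum|z_e(\gamma)|$. Thus (\ref{positive}) holds for cycles. It holds in general because a nonzero element of $Z(H)$ is an edge disjoint union of cycles, and $|N(z+z')|\le|N(z)|+|N(z')|$.
\end{proof}

The dividing arcs may run through the bands of $S$ in a very complicated way. From now on we use nothing about them except Proposition \ref{pair_prop}.

\section{The structure of extremal pairs}\label{s4}

\subsection{A counting lemma}

\begin{lemma}\label{count_lemma}
Let $(H,N)$ be a positive pair and let $W$ be a subgraph of $H$ with at least two vertices. Then at most $|V(W)|-2$ members of $N$ are nonzero on $Z(W)$.
\end{lemma}

\begin{proof}
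For a subspace $X$ of $Z(H)$, let $u(X)$ be the number of edges of $H$ that are nonzero on $X$, minus the number of members of $N$ that are nonzero on $X$. We show by induction that
\begin{equation}\label{excess}
u(X)\ge\dim X+1\qquad\text{if }X\ne0.
\end{equation}
For $\dim X=1$ this is (\ref{positive}). Let $\dim X\ge2$. A functional that is nonzero on $X$ equals $1$ on exactly half of $X$. So summing (\ref{positive}) over the nonzero elements of $X$ gives $u(X)>0$. Hence some nonzero functional $\varphi$ on $X$ is the restriction of more edges of $H$ than members of $N$. The functionals that are nonzero on $X$ and zero on $\ker\varphi$ are those that restrict to $\varphi$. Therefore $u(X)\ge u(\ker\varphi)+1$, and (\ref{excess}) follows.

The lemma is trivial if $Z(W)=0$. Otherwise, let $k$ be the number of members of $N$ that are nonzero on $Z(W)$. Then
\[
|E(W)|-k\ge u(Z(W))\ge\dim Z(W)+1\ge|E(W)|-|V(W)|+2.\qedhere
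\]
\end{proof}

\begin{remark}{\em
For $W=H$ the lemma says that $|V(H)|\ge|N|+2$, which explains the word extremal. Together with (\ref{invariants}) it recovers the known bound $\tb\le s-2c-2$ \cite{Ng1}. In coding theory, (\ref{positive}) says that a certain error pattern can be corrected uniquely, and (\ref{excess}) is a bound of the kind known there for the Newton radius \cite{GK}.}
\end{remark}

\subsection{Staircases}

The next lemma is the key step. It is reminiscent of Kotzig's theorem that a unique perfect matching contains a bridge.

\begin{lemma}\label{key_lemma}
Let $(H,N)$ be an extremal pair with $N\ne\emptyset$. Then there are two vertices $u,v$ of $H$ such that the sum of all edges joining $u$ to $v$ is a member of $N$.
\end{lemma}

\begin{proof}
Step 1. \emph{The graph $H$ has no cut vertex.} Otherwise $H=H_1\cup H_2$, where $H_1$ and $H_2$ share exactly one vertex and each has at least two vertices. Every member of $N$ is nonzero on $Z(H_1)$ or on $Z(H_2)$. Lemma \ref{count_lemma} then gives $|N|\le|V(H)|-3$, which contradicts extremality.

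Step 2. For a vertex $x$, let $N_x$ consist of the members of $N$ that vanish on $Z(H-x)$. The graph $H-x$ has $|N|+1$ vertices, so $N_x\neq\emptyset$ by Lemma \ref{count_lemma}. There are more vertices than members of $N$. Hence there is at least one triple $(g,u,v)$ with $u\ne v$ and $g\in N_u\cap N_v$.

Step 3. We describe $g$ for any such triple. A \emph{piece} is either an edge joining $u$ to $v$, or a component of $H-\{u,v\}$ together with the edges that join it to $u$ and $v$. By Step 1, each piece contains both $u$ and $v$.

The functional $g$ vanishes on each cycle that lies in a single piece. This is clear if the cycle misses $u$ or $v$. If it does not, it consists of two paths from $u$ to $v$, and their interiors can be joined by a shortest path in the piece that avoids $u$ and $v$. The cycle is then the sum of a cycle that misses $u$ and a cycle that misses $v$.

Every other cycle of $H$ consists of two paths from $u$ to $v$ in different pieces. By the previous paragraph, the value of $g$ on it depends only on these two pieces. By linearity the pieces fall into two classes, and the value is $1$ exactly when the two pieces are in different classes. Both classes are nonempty because $g\ne0$. We call the unions of the two classes the \emph{sides} of $(g,u,v)$. Note that $g$ is the sum of the edges at $u$ in either side.

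Step 4. Among all sides of all triples, choose a side $W$ with the fewest vertices. Let it belong to $(g,u,v)$, let $W'$ be the other side, and put $I=V(W)\setminus\{u,v\}$. We claim that
\begin{equation}\label{disjoint}
N_x\cap N_y=\emptyset\qquad\text{for }x\in I,\ y\in V(W),\ x\ne y.
\end{equation}
Suppose that $g'\in N_x\cap N_y$. The graph $W'-y$ is connected, whether or not $y$ is one of $u,v$. It contains neither $x$ nor $y$, so it lies in one component of $H-\{x,y\}$. One side of $(g',x,y)$ is disjoint from that component. All vertices of this side lie in $W$, and it misses at least one of $u$ and $v$. This contradicts the choice of $W$ and proves (\ref{disjoint}).

Step 5. Suppose that $I\ne\emptyset$, and choose $g_x\in N_x$ for each $x\in I$. By (\ref{disjoint}) these are distinct members of $N$, and none of them is in $N_u$. So $g_x$ is nonzero on some cycle of $H-u$, and that cycle passes through $x$. The graphs $W-u$ and $W'-u$ meet only in $v$, hence the cycle lies in $W-u$. We have found $|I|$ members of $N$ that are nonzero on $Z(W-u)$. But $W-u$ has only $|I|+1$ vertices, which contradicts Lemma \ref{count_lemma}.

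Thus $W$ consists of edges joining $u$ to $v$, and $g$ is their sum. It contains all such edges, since $g$ vanishes on cycles of length two.
\end{proof}

\begin{definition}{\em
Let $P$ and $N$ be families of linear functionals on a vector space over $\F$. A \emph{staircase} for $(P,N)$ is an ordering $g_1,\dots,g_k$ of $N$, together with pairwise disjoint subfamilies $K_1,\dots,K_k$ of $P$, such that for each $j$:

(S1) $g_j$ is the sum of the members of $K_j$;

(S2) $g_j$ lies in the span of $P\setminus(K_1\cup\dots\cup K_j)$.

\noindent
The members of $K_j$ have \emph{level} $j$, and the remaining members of $P$ have level $\infty$. So (S2) says that $g_j$ is spanned by the members of level greater than $j$.}
\end{definition}

\begin{theorem}\label{staircase_theorem}
If $(H,N)$ is an extremal pair, then $(E(H),N)$ has a staircase.
\end{theorem}

\begin{proof}
We use induction on $|N|$. There is nothing to prove if $N=\emptyset$. Otherwise take $u$ and $v$ from Lemma \ref{key_lemma}. Let $K_1$ be the set of edges that join them, and let $g_1\in N$ be its sum. The edges at $u$ add up to zero on $Z(H)$. So $g_1$ is also the sum of the edges at $u$ outside $K_1$, and (S1) and (S2) hold for $j=1$.

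Let $H'$ be obtained from $H$ by deleting $K_1$ and identifying $u$ with $v$. The map $z\mapsto z\setminus K_1$ from $Z(H)$ to $Z(H')$ is onto, and its kernel is spanned by cycles of length two. Hence the members of $N'=N\setminus\{g_1\}$ descend to nonzero functionals on $Z(H')$. A nonzero $z'\in Z(H')$ has a preimage $z$ with at most one edge in $K_1$, and $g_1(z)=1$ exactly when there is such an edge. Therefore
\[
|z'|-|N'(z')|=|z|-|N(z)|\ge2.
\]
So $(H',N')$ is an extremal pair. Pull back one of its staircases to $Z(H)$ and place it after $g_1$ and $K_1$.
\end{proof}

\subsection{From a staircase to an independent set}

\begin{lemma}\label{strict_lemma}
If $(P,N)$ has a staircase and $N(z)\ne\emptyset$, then $|P(z)|>|N(z)|$.
\end{lemma}

\begin{proof}
Let $j$ be the largest index with $g_j(z)=1$. By (S1), at least $|N(z)|$ members of $P(z)$ have level at most $j$. By (S2), some member of $P(z)$ has level greater than $j$.
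\end{proof}

The following lemma trades a repeated member of $P$ for at most one member of $N$.

\begin{lemma}\label{exchange_lemma}
Suppose that $(P,N)$ has a staircase, and that two members $a',a''$ of $P$ are the same functional $a$. Then there is a subfamily $T$ of $N$ with $|T|\le1$ such that
$\bigl((P\setminus\{a',a''\})\sqcup T,\ N\setminus T\bigr)$
has a staircase.
\end{lemma}

\begin{proof}
Let $a'$ and $a''$ have levels $i$ and $j$, with $i\le j$. We keep the old numbering of the levels when one of them is removed.

Case 1. $i<j$. Put $T=\{g_i\}$. The family $R=(K_i\setminus\{a'\})\sqcup\{g_i\}$ has sum $a$. Delete $a'$ and $a''$, give all members of $R$ the level $j$, and remove the level $i$. Then (S1) still holds. For $l<j$, the span of the members of level greater than $l$ has not decreased, since it contains $R$ and hence $a$. For $l\ge j$ it has not changed. So (S2) holds too.

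Case 2. $i=j=\infty$. Delete $a'$ and $a''$, and let $U_l$ be the span of the remaining members of level greater than $l$. If $g_l\in U_l$ for all $l$, put $T=\emptyset$. Otherwise let $m$ be the largest index with $g_m\notin U_m$. We have $g_m\in U_m+\langle a\rangle$, and therefore $a\in U_m+\langle g_m\rangle$. Put $T=\{g_m\}$, give $g_m$ and all members of $K_m$ the level $\infty$, and remove the level $m$. Condition (S1) is not affected. Condition (S2) holds for $l>m$ by the choice of $m$. For $l<m$ the new span contains $U_l$ and $g_m$. Since $U_l\supset U_m$, it contains $a$, and so it contains the old span.

Case 3. $i=j<\infty$. Give $a'$ and $a''$ the level $\infty$. This preserves the sum of $K_i$ and decreases none of the spans in (S2). We are now in Case 2.
\end{proof}

\begin{theorem}\label{index_theorem}
Let $H$ be a bipartite graph with vertex classes $V_+$ and $V_-$, and let $Z(H)$ be identified with $Z(G)$. If $(H,E(G))$ is an extremal pair, then $|V_+|\ge s-\ind(D)$ and $|V_-|\ge s-\ind(D)$.
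\end{theorem}

\begin{proof}
By symmetry it is enough to treat $V_+$. Choose an edge $p_y$ at each vertex $y\in V_-$, and let $A$ be the set of all other edges of $H$. The graphs $H$ and $G$ are connected and their cycle spaces have the same dimension. So $|E(H)|-|V(H)|=c-s$, and
\[
|A|=|E(H)|-|V_-|=c-s+|V_+|.
\]
Take a staircase for $(E(H),E(G))$ from Theorem \ref{staircase_theorem}. As a functional, $p_y$ is the sum of the other edges at $y$. Replace each $p_y$ by new copies of these other edges, placed at the level of $p_y$. This preserves (S1) and (S2). Every edge has exactly one end in $V_-$, so we obtain a staircase for $(A\sqcup A,E(G))$.

Now apply Lemma \ref{exchange_lemma} once for each element of $A$. At the end we have a partition $E(G)=T\sqcup F$ with $|T|\le|A|$, and a staircase for $(T,F)$. By Lemma \ref{strict_lemma}, a cycle of $G$ that meets $F$ has more edges in $T$ than in $F$. So $F$ is independent, and
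\[
\ind(D)\ge|F|\ge c-|A|=s-|V_+|.\qedhere
\]
\end{proof}

\section{Applications and examples}\label{s5}

\subsection{Legendrian representatives and minimal grid diagrams}

\begin{theorem}\label{legendrian_theorem}
Let $D$ be a connected reduced special alternating diagram of $L$ with $c$ negative crossings and $s$ Seifert circles. Every Legendrian representative $\Lambda$ of $L$ with maximal Thurston--Bennequin number satisfies
\[
\tb(\Lambda)+|\rot(\Lambda)|\le-c-s+2\ind(D).
\]
Equivalently, $|\rot(\Lambda)|\le c+2-2(s-\ind(D))$.
\end{theorem}

\begin{proof}
The pair given by Proposition \ref{pair_prop} is extremal. By (\ref{invariants}) and Theorem \ref{index_theorem},
\[
\tb(\Lambda)+|\rot(\Lambda)|=s-c-2\min\{|V_+|,|V_-|\}\le s-c-2(s-\ind(D)).
\]
The second form follows from $\tb(\Lambda)=s-2c-2$.
\end{proof}

\begin{theorem}\label{grid_theorem}
Let $D$ be a connected reduced special alternating diagram of $L$, and let $\mathbb G$ be a minimal grid diagram of $L$. Then $\beta(\mathbb G)$ has at least $s(D)-\ind(D)$ strands.
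\end{theorem}

\begin{proof}
Reflecting $\mathbb G$ does not change the number $n$ of strands, so we may assume that the crossings of $D$ are negative. By Theorem \ref{tau_theorem}(c), both $\tb(\Lambda(\overline{\mathbb G}))$ and $\slk(\Lambda(\overline{\mathbb G}))$ are at most $c-s$. Since $\mathbb G$ has size $c+2$, the first identity in (\ref{grid_eq}) gives $\tb(\Lambda(\mathbb G))\ge s-2c-2$. So Theorem \ref{legendrian_theorem} applies to $\Lambda(\mathbb G)$. The second identity in (\ref{grid_eq}) then gives
\[
-2n\le(-c-s+2\ind(D))+(c-s)=-2(s-\ind(D)).\qedhere
\]
\end{proof}

\subsection{Application to the braid index}

\begin{corollary}\label{reduction_cor}
The formula $\b(L)=s-\ind(D)$ holds under each of the following conditions.

{\rm (i)} Some minimal grid diagram of $L$ gives a braid with $\b(L)$ strands.

{\rm (ii)} Some Legendrian representative of $L$ maximizes both $\tb$ and $\slk$.

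{\rm (iii)} Every Legendrian representative of $L$ whose Thurston--Bennequin number is not maximal is a stabilization.
\end{corollary}

\begin{proof}
By Theorem \ref{MP_theorem} we only need the lower bound. Under (i) it is Theorem \ref{grid_theorem}. Under (ii) it follows from Theorem \ref{legendrian_theorem} and (\ref{maxsl}). Finally (iii) implies (ii), because destabilization never decreases $\tb-\rot$.
\end{proof}

When the index is nearly as large as it can be, no condition on the representatives is needed.

\begin{corollary}\label{large_cor}
We always have $\b(L)\ge s/2+1$, with equality if and only if $\ind(D)=s/2-1$. If $\ind(D)\ge s/2-2$, then $\b(L)=s-\ind(D)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{pair_prop} to a representative with maximal $\slk$. By (\ref{maxsl}) and (\ref{invariants}), $|V_+|=\b(L)$. Delete the vertices of degree one from $V_-$. This does not change $Z(H)$, so we still have a positive pair. Now $|V_-|\le|E(H)|-|V_-|=c-s+\b(L)$, and Lemma \ref{count_lemma} gives
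\[
c+2\le|V(H)|\le c-s+2\b(L).
\]
Hence $\b(L)\ge s/2+1$. If equality holds, the pair is extremal, and Theorems \ref{index_theorem} and \ref{MP_theorem} give $\b(L)=s-\ind(D)$. Conversely, $\ind(D)=s/2-1$ forces equality by Theorem \ref{MP_theorem}. If equality fails and $\ind(D)\ge s/2-2$, then $s/2+1<\b(L)\le s-\ind(D)\le s/2+2$, so the two integers in the middle agree.
\end{proof}

\subsection{Two examples}

Our first example shows that conditions (i) and (ii) of Corollary \ref{reduction_cor} fail for some links. A proof that they hold for special alternating links would therefore have to use the hypothesis on the link.

\begin{example}{\em
Let $k\ge2$, and let $K_1\cup K'$ be the closure of $\sigma_1^{-2k}$. Replace $K'$ by two parallel copies $K_2$ and $K_3$ with linking number $1-2k$. The resulting link $L_k$ is the closure of a pure braid on three strands, so its braid index is $3$. We claim that every minimal grid diagram of $L_k$ gives a braid with at least $2k+1$ strands.

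For any two components, reversing one of them gives the boundary of an annulus. So by Theorem \ref{tau_theorem}(c), each Legendrian representative has $\tb(K_1)\le-1$ and $\tb(K_2)+\tb(K_3)\le2-4k$. Both bounds can be attained at once. Indeed, take $K_1$ with $\tb=-1$, and realize $K'$ as a ruling curve on the boundary of its standard neighborhood. Then $\tb(K')=-k-(k-1)=1-2k$, and we can take $K'$ and its Legendrian push-off as $K_2$ and $K_3$.

By Theorem \ref{Jones_theorem}, a minimal grid diagram $\mathbb G$ thus has $\tb(K_1)=-1$, and so $\rot(K_1)=0$. Reverse $K_1$ and apply Theorem \ref{tau_theorem}(c) to its union with $K_i$. This gives $\slk(K_i)\le1-2k$ for $i=2,3$. Each component of $\Lambda(\overline{\mathbb G})$ is an unknot and has $\slk\le-1$. The linking numbers cancel in (\ref{grid_eq}), hence $-2n\le-1+2(1-2k)-3$, that is, $n\ge2k+1$.}
\end{example}

The second example shows that extremality cannot be dropped from Theorem \ref{index_theorem}.

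\begin{example}\label{gear_example}{\em
Double each edge of a hexagon, and join a new central vertex by single spokes to every second vertex. Let $G$ be this graph. Then $c=15$ and $s=7$. Any two spokes lie on a cycle of length four, so $\ind(D)=1$. By Theorem \ref{grid_theorem}, minimal grid diagrams give braids with at least six strands.

The ends of the spokes divide the rim into three doubled paths of length two. Join two vertices by copies of these three doubled paths and by one more edge $h$. Call this graph $H_0$. An element $z$ of $Z(G)$ or of $Z(H_0)$ is determined by its rim edges, and this identifies the two spaces. Suppose that $z\neq0$ has $\rho$ rim edges and passes through $t$ of the three paths. It has $\sigma=2$ spokes if $t$ is $1$ or $2$, and $\sigma=0$ spokes otherwise. It contains $h$ exactly when $t$ is odd. Since $\rho\ge\max\{2,2t\}$, we have $\rho+2h(z)\ge\sigma+2$ in all cases.

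Let $H$ be obtained from $H_0$ by subdividing each edge once. The last inequality says that $(H,E(G))$ is a positive pair. It has $18=c+3$ vertices, one more than an extremal pair. Yet one of its vertex classes has only $5<s-\ind(D)$ elements. We do not claim that this pair comes from a Legendrian link.}
\end{example}

\section{Summary and future work}\label{s6}

We have shown that every Legendrian representative of a negative special alternating link with maximal Thurston--Bennequin number yields an independent set of crossings, and that this set is large enough to account for the self-linking number of the representative. As a result, no braid read from a minimal grid diagram improves on the bound of Murasugi and Przytycki, whatever the Seifert graph may be.

Three questions are left open. The first is whether some minimal grid diagram of every special alternating link realizes its braid index. By Corollary \ref{reduction_cor}, a positive answer would prove (\ref{conj}) for all these links. Example \ref{gear_example} shows that inequality (\ref{positive}) alone cannot handle representatives with smaller Thurston--Bennequin number. The second is whether the bound in Theorem \ref{grid_theorem} is always attained by a minimal grid diagram. The third is whether Theorem \ref{grid_theorem} holds for alternating diagrams that are not special. There the Seifert surface is no longer a checkerboard surface, and the dividing set of a checkerboard surface does not directly give the rotation number.

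\begin{thebibliography}{DEHL}

\bibitem[BP]{BP} Y.~Bae and C.-Y.~Park, \emph{An upper bound of arc index of links}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 491--500.

\bibitem[Be]{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[Cr]{Cr} P.~Cromwell, \emph{Embedding knots and links in an open book I: Basic properties}, Topology Appl. \textbf{64} (1995), 37--58.

\bibitem[DEHL]{DEHL} Y.~Diao, C.~Ernst, G.~Hetyei and P.~Liu, \emph{A diagrammatic approach for determining the braid index of alternating links}, arXiv:1901.09778.

\bibitem[DHL]{DHL} Y.~Diao, G.~Hetyei and P.~Liu, \emph{The braid index of reduced alternating links}, arXiv:1701.07366.

\bibitem[DP]{DP} I.~Dynnikov and M.~Prasolov, \emph{Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. \textbf{74} (2013), 97--144.

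\bibitem[FW]{FW} J.~Franks and R.~Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987), 97--108.

\bibitem[GK]{GK} E.~Gabidulin and T.~Kl{\o}ve, \emph{On the Newton and covering radii of linear codes}, IEEE Trans. Inform. Theory \textbf{45} (1999).

\bibitem[Gi]{Gi} E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem[Ho]{Ho} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem[Ka]{Ka} Y.~Kanda, \emph{On the Thurston--Bennequin invariant of Legendrian knots and non exactness of Bennequin's inequality}, Invent. Math. \textbf{133} (1998), 227--242.

\bibitem[KN]{KN} T.~Khandhawit and L.~Ng, \emph{A family of transversely nonsimple knots}, Algebr. Geom. Topol. \textbf{10} (2010), 293--314.

\bibitem[LM]{LM} D.~LaFountain and W.~Menasco, \emph{Embedded annuli and Jones' conjecture}, Algebr. Geom. Topol. \textbf{14} (2014), 3589--3601.

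\bibitem[Mo]{Mo} H.~Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.

\bibitem[MB]{MB} H.~Morton and E.~Beltrami, \emph{Arc index and the Kauffman polynomial}, Math. Proc. Cambridge Philos. Soc. \textbf{123} (1998), 41--48.

\bibitem[Mu]{Mu} K.~Murasugi, \emph{On the braid index of alternating links}, Trans. Amer. Math. Soc. \textbf{326} (1991), 237--260.

\bibitem[MP]{MP} K.~Murasugi and J.~Przytycki, \emph{An index of a graph with applications to knot theory}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~508.

\bibitem[Ng1]{Ng1} L.~Ng, \emph{A Legendrian Thurston--Bennequin bound from Khovanov homology}, Algebr. Geom. Topol. \textbf{5} (2005), 1637--1653.

\bibitem[Ng2]{Ng2} L.~Ng, \emph{On arc index and maximal Thurston--Bennequin number}, arXiv:math/0612356.

\bibitem[NT]{NT} L.~Ng and D.~Thurston, \emph{Grid diagrams, braids, and contact geometry}, arXiv:0812.3665.

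\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem[Pl]{Pl} O.~Plamenevskaya, \emph{Bounds for the Thurston--Bennequin number from Floer homology}, Algebr. Geom. Topol. \textbf{4} (2004), 399--406.

\bibitem[St1]{St1} A.~Stoimenow, \emph{Properties of closed 3-braids}, arXiv:math/0606435.

\bibitem[St2]{St2} A.~Stoimenow, \emph{Diagram genus, generators and applications}, arXiv:1101.3390.

\bibitem[St3]{St3} A.~Stoimenow, \emph{On the definition of graph index}, J. Aust. Math. Soc. \textbf{94} (2013).

\bibitem[Tr]{Tr} P.~Traczyk, \emph{On the index of graphs}; see also A.~Bodin and M.~Borodzik, \emph{Intermediate links of plane curves}, arXiv:1602.01411, and the references there.

\bibitem[Ya]{Ya} S.~Yamada, \emph{The minimal number of Seifert circles equals the braid index of a link}, Invent. Math. \textbf{89} (1987), 347--356.

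\end{thebibliography}
\end{document}
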